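\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\widetilde\Omega}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathcal C}
\newcommand{\Ha}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Well-posedness of nonlinear parabolic problems\\
in arbitrary time dependent domains}
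\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Cauchy--Dirichlet problem for monotone parabolic equations
and systems with $p$-growth, $1<p<\infty$, is well posed in every bounded open
subset of space-time. The boundary condition is of capacitary type. In Lipschitz
domains it is equivalent to the usual trace conditions. It holds for every weak
solution if the sections satisfy Hardy's inequality and expand at most by
$Ch^{1/p}$ in time $h$, and the exponent $1/p$ is sharp.
\end{abstract}

\noindent{\bf Keywords:} Noncylindrical domains, Parabolic systems,
Maximal monotone operators, Uniqueness.

\noindent{\bf AMS subject classification:} 35K55, 35K51, 35K92, 35R37, 47H05.

\tableofcontents

\section{Introduction}

Diffusion in a growing tissue, or in a vessel with movable walls, leads to a
parabolic equation on a region of space-time which is not a cylinder. Such
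problems have been studied at least since the work of Lions \cite{Lions57}.
For monotone elliptic equations, the Dirichlet problem is well posed in the
energy space on every bounded open set. The parabolic theory, instead, has
required conditions on the way the domain moves, especially for uniqueness.

The available results can be sorted by these conditions. For linear equations,
expanding domains are treated in \cite{GS}, a Lipschitz type dependence on time
in \cite{Savare}, and boundaries which are Lipschitz in space and
$\frac12$-H\"older in time in \cite{BHL}. For nonlinear equations, Paronetto
\cite{Paronetto} considers sections which are regular deformations of each
other. Calvo, Novaga and Orlandi \cite{CNO} prove existence for scalar equations
with continuous coefficients and bounded data in Lipschitz space-time domains,
where jumps are allowed. They obtain uniqueness under an additional deformation
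hypothesis. B\"ogelein, Duzaar, Scheven and Singer \cite{BDSS} construct
variational solutions of gradient flows whenever the boundary has zero Lebesgue
measure. Their uniqueness results concern nondecreasing domains, and domains
which grow and shrink at bounded speed. The existence result is extended to
doubly nonlinear systems in \cite{SSSS}, where one also finds an integration by
parts inequality. For the equations considered here, that inequality needs thick
complements, $p$ not smaller than $2(d+1)/(d+2)$, and a one-sided bound of class
$W^{1,r}$, $r\ge p'$, on the motion; see also \cite{MSS}. In a different
framework, Avelin and Parviainen \cite{AP} have shown that continuous data are
resolutive for the scalar $p$-Laplace evolution in every bounded open set.

\smallskip

Here we remove all regularity hypotheses on the domain, both from the existence
and from the uniqueness theorem of \cite{CNO}. We also allow systems, measurable
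coefficients, $L^2$ initial data and any $p>1$. The usual weak formulation does
not determine the solution in this generality, so a boundary condition has to be
added. Ours is linear and involves only the domain and $p$. With it, the time
derivative is a maximal monotone operator on any bounded open set
(Proposition \ref{maxmon}).

We then compare this condition with the classical ones. In a Lipschitz domain it
says exactly that $u$ takes the boundary datum on the part of the boundary
through which time enters. Hence the problem studied in \cite{CNO} has a unique
solution without the deformation hypothesis. If the sections satisfy Hardy's
inequality and their expansion is $\frac1p$-H\"older continuous, the condition is
automatic, however fast they shrink. For every smaller exponent, weak solutions
fail to be unique in a family of expanding balls.

Several tools are borrowed. The time slicing comes from \cite{CNO}, although we
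slice from the inside. Our boundary condition is a one-sided relative of the
parabolic capacities of \cite{Pierre,DPP}. Treating the time derivative as a
maximal monotone operator is classical in cylinders \cite{LionsBook}. Hardy's
inequality is combined with one-sided bounds on the motion in \cite{BDSS,SSSS},
and we estimate time increments in the manner of \cite{AL}.

\paragraph{Possible extensions.}
We do not treat doubly nonlinear equations or integrands without an upper growth
bound, for which \cite{SSSS} and \cite{BDSS} give existence. Operators with
linear growth are also excluded. Moreover, Theorem \ref{holder} identifies the
critical H\"older exponent, but we do not know the exact class of moduli of
continuity which force uniqueness of weak solutions.

\section{Standing assumptions and main results}

Let $d,m\ge1$, $1<p<\infty$, $p'=p/(p-1)$ and $Q=(0,\infty)\times\R^d$. The
operators $\nabla$ and $\Div$ act on the space variable. We look for
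$u:\Om\to\R^m$ such that
\begin{equation}\label{model}
\left\{
\begin{array}{ll}
u_t=\Div A(t,x,u,\nabla u)&\text{in }\Om,\\[2pt]
u(0)=u_0&\text{in }\Omega(0),\\[2pt]
u=\psi&\text{on the rest of the parabolic boundary.}
\end{array}\right.
\end{equation}

\begin{assumption}\label{dom}
The set $\Om\subset(0,T)\times\R^d$ is bounded and open. The possibly empty set
$\Omega(0)\subset\R^d$ is such that $E:=\Om\cup(\{0\}\times\Omega(0))$ is
relatively open in $\overline Q$.
\end{assumption}

We write $\Omega(t)=\{x:(t,x)\in E\}$ for all $t\ge0$. Functions in
$C_c^\infty(E)$ need not vanish at $t=0$. A double integral without a specified
domain is taken over $\Om$.

\begin{assumption}\label{op}
The map $A:\Om\times\R^m\times\R^{m\times d}\to\R^{m\times d}$ is
Carath\'eodory. There are $c,\alpha>0$ and nonnegative $b\in L^{p'}(\Om)$,
$a\in L^1(\Om)$ such that, for a.e.\ $(t,x)$ and all $z,\xi,\xi^*$,
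\begin{gather}
|A(t,x,z,\xi)|\le c|\xi|^{p-1}+b(t,x),\qquad
A(t,x,z,\xi)\cdot\xi\ge\alpha|\xi|^p-a(t,x),\label{growth}\\
\big(A(t,x,z,\xi)-A(t,x,z,\xi^*)\big)\cdot(\xi-\xi^*)\ge0.\label{mono}
\end{gather}
\end{assumption}

\begin{definition}
We let $\V$ be the closure of $C_c^\infty(\Om)$ in the norm $\|\nabla v\|_{L^p}$,
and extend its elements by zero. We let $\W$ be the space of $w\in L^p(\Om)$
with $\nabla w\in L^p(\Om)^d$ for which there are $F\in L^{p'}(\Om)^d$ and
$w_0\in L^2(\Omega(0))$ such that
\begin{equation}\label{weak}
\iint\big(F\cdot\nabla\phi-w\phi_t\big)=\int_{\Omega(0)}w_0\,\phi(0)
\qquad\text{for all }\phi\in C_c^\infty(E).
\end{equation}
We abbreviate \eqref{weak} as $w_t=\Div F$, $w(0)=w_0$.
\end{definition}

The space $\V$ is reflexive, contains $C_c^\infty(E)$, and embeds in $L^p$ by
Poincar\'e's inequality. If $w\in\V$, then $w(t)\in W^{1,p}_0(\Omega(t))$ for
a.e.\ $t$.

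\begin{assumption}\label{data}
We have $u_0\in L^2(\Omega(0))^m$ and $\psi\in\W^m$.
\end{assumption}

This includes the bounded data of \cite{CNO}. A source term in $(\V^m)^*$ can be
absorbed in $A$.

\begin{definition}
A \emph{weak solution} of \eqref{model} is a map $u\in\W^m$ with
$u-\psi\in\V^m$, $u_t=\Div A(t,x,u,\nabla u)$ and $u(0)=u_0$.
\end{definition}

The space $\V$ ignores null sets of times. For instance, it does not change if
we remove a closed horizontal disc from a cylinder. The missing information is
supplied by functions which vanish near the boundary and whose time derivative
is controlled \emph{from above only}.

\begin{definition}\label{shield}
Let $\C_0$ be the set of triples
$(v,G,g)\in C_c^\infty(E)\times L^{p'}(Q)^d\times L^1(Q)$ such that
\begin{equation}\label{onesided}
v\ge0,\qquad v_t\le\Div G+g\quad\text{in }\mathcal D'(Q),
\end{equation}
and let $\C$ be its closure in $\V\times L^{p'}(Q)^d\times L^1(Q)$. A measurable
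set $H\subset E$ is \emph{shielded} if $v\ge1$ a.e.\ on $H$ for some
$(v,G,g)\in\C$. We set
\[
\V_0:=\big\{w\in\V:\ \{|w|>\eps\}\text{ is shielded for every }\eps>0\big\}.
\]
An \emph{admissible solution} of \eqref{model} is a weak solution with
$u-\psi\in\V_0^m$.
\end{definition}

Since $\C$ is a convex cone, finite unions of shielded sets are shielded, and
$\V_0$ is a linear space. Being shielded is a parabolic analogue of having
finite capacity relative to the domain. Our existence result is the following.

\begin{theorem}\label{exist}
Under Assumptions \ref{dom}, \ref{op} and \ref{data}, problem \eqref{model} has
an admissible solution.
\end{theorem}

For uniqueness we restrict the dependence of $A$ on $z$, but not the domain.

\begin{assumption}\label{lip}
One of the following holds:
\begin{itemize}
\item[(i)] $A$ does not depend on $z$;
\item[(ii)] $m=1$ and
$|A(t,x,z,\xi)-A(t,x,z^*,\xi)|\le|z-z^*|\,(c|\xi|^{p-1}+b(t,x))$.
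\end{itemize}
\end{assumption}

\begin{theorem}\label{unique}
Under Assumptions \ref{dom}, \ref{op}, \ref{data} and \ref{lip}, the admissible
solution is unique. More precisely, let $u_1,u_2$ be admissible solutions with
boundary data $\psi_1,\psi_2$. Then, for a.e.\ $t$,
\begin{align*}
\int_{\Omega(t)}|u_1-u_2|^2&\le\int_{\Omega(0)}|u_1(0)-u_2(0)|^2
&&\text{in case (i), if }\psi_1=\psi_2,\\
\int_{\Omega(t)}(u_1-u_2)^+&\le\int_{\Omega(0)}(u_1(0)-u_2(0))^+
&&\text{in case (ii), if }\psi_1\le\psi_2.
\end{align*}
\end{theorem}

The next two results describe admissibility in classical terms. When $\Om$ has
Lipschitz boundary, with outer normal $\nu=(\nu_t,\nu_x)$, we set
\[
\partial_{-1}\Om:=\{X\in\partial\Om\setminus E:\ \nu_t(X)=-1\},\qquad
M_rw(X):=\frac1{r^{d+1}}\iint_{B_r(X)}\min\{|w|,1\},
\]
where $B_r(X)$ is a Euclidean ball of $\R^{1+d}$. We say that $w\in\V$
\emph{vanishes on} $\partial_{-1}\Om$ if $M_rw\to0$ in $\Ha^d$-measure on this
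set as $r\to0$. This holds, for example, if $w$ has approximate limit zero at
$\Ha^d$-a.e.\ point of it.

\begin{theorem}\label{lipdom}
Let $\Om$ satisfy Assumption \ref{dom} and have Lipschitz boundary. A function
$w\in\V\cap\W$ belongs to $\V_0$ if and only if it vanishes on
$\partial_{-1}\Om$. Hence, under Assumptions \ref{op}, \ref{data} and \ref{lip},
there is exactly one weak solution $u$ such that $u-\psi$ vanishes on
$\partial_{-1}\Om$.
\end{theorem}

Let now $\delta(t,x):=\dist(x,\R^d\setminus\Omega(t))$.

\begin{theorem}\label{holder}
{\rm(a)} Let Assumption \ref{dom} hold. Suppose that, for some $C$ and a.e.\ $t$,
\begin{equation}\label{hardy}
\int_{\Omega(t)}\frac{|v|^p}{\delta(t,x)^p}\le C\int_{\Omega(t)}|\nabla v|^p
\qquad\text{for all }v\in C_c^\infty(\Omega(t)).
\end{equation}
Suppose also that, for a concave and strictly increasing modulus of continuity
$\omega$,
\begin{equation}\label{osgood}
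\delta(t,x)\le\delta(s,x)+\omega(t-s)\quad\text{for }0\le s\le t,\ x\in\R^d,
\qquad\int_0^1\frac{dh}{\omega(h)^p}=\infty.
\end{equation}
Then $\V\cap\W\subset\V_0$. Hence, under Assumptions \ref{op}, \ref{data} and
\ref{lip}, there is exactly one weak solution.

{\rm(b)} For every $\gamma\in(0,1/p)$ there is a nondecreasing
$R\in C^{0,\gamma}([0,2];[1,2])$ such that, in the domain
$E=\{0\le t<2,\ |x|<R(t)\}$, problem \eqref{model} has infinitely many weak
solutions for every choice of $A,u_0,\psi$ satisfying Assumptions \ref{op} and
\ref{data}.
\end{theorem}

Inequality \eqref{hardy} holds if the complements of the sections are uniformly
$p$-fat \cite{Lewis}, in particular under a uniform measure density condition.
In \eqref{osgood} one can take $\omega(h)=Ch^{1/p}$, which covers the $W^{1,r}$
bounds on the expansion used in \cite{SSSS,MSS}. One can even take
$\omega(h)=C(h\log\frac1h)^{1/p}$ for small $h$. For $p=2$ this is the modulus
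of a Brownian path.

\section{Integration by parts}

In this section all functions are scalar.

\begin{lemma}\label{chain}
Let $w\in\W$, $w_t=\Div F$, $w(0)=w_0$, and let $S\in C^2(\R)$ with $S',S''$
bounded. For every Lipschitz $\phi$ with compact support in $E$,
\begin{equation}\label{chainf}
\iint\big(F\cdot\nabla(S'(w)\phi)-S(w)\phi_t\big)=\int_{\Omega(0)}S(w_0)\phi(0).
\end{equation}
\end{lemma}

\begin{proof}
Let the superscript $\sigma$ denote mollification in $x$. Near $\supp\phi$, by
\eqref{weak}, $w^\sigma$ is absolutely continuous in $t$, with derivative
$\Div F^\sigma$ and initial value $w_0^\sigma$. Multiplying by
$S'(w^\sigma)\phi$ and integrating gives \eqref{chainf} for the mollified
functions. As $\sigma\to0$ we have, locally, $F^\sigma\to F$ in $L^{p'}$,
$S'(w^\sigma)\to S'(w)$ in $L^p$ together with the gradients, and
$S(w^\sigma)\to S(w)$, $S(w_0^\sigma)\to S(w_0)$ in $L^1$.
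\end{proof}

\begin{lemma}\label{moll}
Let $v,|\nabla v|\in L^p(Q)$, with $v=0$ outside a compact subset of $E$. If
\eqref{onesided} holds with $G\in L^{p'}(Q)^d$ and $g\in L^1(Q)$, then
$(v,G,g)\in\C$.
\end{lemma}

\begin{proof}
Convolve $v,G,g$ with nonnegative mollifiers supported in $\{t<0\}$. The result
at time $t\ge0$ involves only later times, so it belongs to $\C_0$ once the
support of the mollifier is small.
\end{proof}

\begin{lemma}\label{cutoff}
Let $H$ be shielded. There are $(\chi_n,G_n,g_n)\in\C_0$, converging to some
$(\chi,G,g)\in\C$, such that $0\le\chi_n\le1$, $G_n$ and $g_n$ have compact
support in $E$, and
\[
\chi=1,\quad\nabla\chi=0,\quad G=0,\quad g=0\qquad\text{a.e.\ on }H.
\]
\end{lemma}

\begin{proof}
Let $(v_n,\tilde G_n,\tilde g_n)\in\C_0$ converge to a triple whose first entry
is at least $1$ on $H$. Take a smooth nondecreasing $\theta$, equal to $0$ on
$(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$. Multiplying
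\eqref{onesided} by $\theta'(v_n)$ shows that
\[
\chi_n=\theta(v_n),\qquad G_n=\theta'(v_n)\tilde G_n,\qquad
g_n=\theta'(v_n)\tilde g_n-\theta''(v_n)\tilde G_n\cdot\nabla v_n
\]
form a triple in $\C_0$. These triples converge because $\theta'$ and $\theta''$
are bounded and continuous. The limit has the stated values on $H$.
\end{proof}

The following inequality replaces the integration by parts formula of
\cite[Section 5]{CNO}. Equality cannot be expected, since energy is lost when
the domain contracts suddenly.

\begin{proposition}\label{energy}
Let $w\in\W$, $w_t=\Div F$, $w(0)=w_0$, and assume that $\{w>\eps\}$ is shielded
for every $\eps>0$. Let $0\le S\in C^2((0,\infty))$, with $S(0+)=S'(0+)=0$ and
$S''$ bounded, and set $S=S''=0$ on $(-\infty,0]$. Then, for a.e.\ $t>0$,
\begin{equation}\label{enS}
\int_{\Omega(t)}S(w(t))+\int_0^t\!\!\int_{\Omega(s)}S''(w)F\cdot\nabla w
\le\int_{\Omega(0)}S(w_0).
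\end{equation}
In particular, every $w\in\V_0\cap\W$ satisfies, for a.e.\ $t>0$,
\begin{equation}\label{en2}
\frac12\int_{\Omega(t)}w(t)^2+\int_0^t\!\!\int_{\Omega(s)}F\cdot\nabla w
\le\frac12\int_{\Omega(0)}w_0^2 .
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $S$ has compact support in $(\eps,\infty)$, and apply Lemma
\ref{cutoff} to $H=\{w>\eps\}$. Let $\zeta=\zeta(t)\ge0$ be Lipschitz with
$\zeta(0)=1$. Taking $\phi=\zeta\chi_n$ in \eqref{chainf} we get
\begin{align*}
\iint\big(\zeta F\cdot\nabla(S'(w)\chi_n)-\zeta'S(w)\chi_n\big)
&\le\int_{\Omega(0)}S(w_0)+\iint\zeta S(w)\,\partial_t\chi_n\\
&\le\int_{\Omega(0)}S(w_0)+\iint\zeta\big(S(w)g_n-G_n\cdot\nabla S(w)\big).
\end{align*}
In the last step we tested $\partial_t\chi_n\le\Div G_n+g_n$ with $\zeta S(w)$.
This is justified by cutting off and mollifying: $\chi_n,G_n,g_n$ have compact
support in $E$, and $S(w)$ is nonnegative and bounded, with gradient in $L^p$.
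Since $S(w)$, $S'(w)$ and $S''(w)$ vanish outside $H$, letting $n\to\infty$
gives
\[
\iint\big(\zeta S''(w)F\cdot\nabla w-\zeta'S(w)\big)\le\int_{\Omega(0)}S(w_0).
\]
Choosing $\zeta(s)=\min\{1,(t+h-s)^+/h\}$ and letting $h\to0$ yields
\eqref{enS}.

For general $S$, take $\beta_k\in C_c^\infty((0,\infty);[0,1])$ equal to $1$ on
$[1/k,k]$, with $s|\beta_k'|+s^2|\beta_k''|\le C$. Since $S(s)\le Cs^2$ and
$|S'(s)|\le Cs$, the functions $(S\beta_k)''$ are uniformly bounded, and they
converge pointwise to $S''$. Thus \eqref{enS} follows from the first step, by
Fatou's lemma and dominated convergence. To obtain \eqref{en2}, apply
\eqref{enS} to $w$ and $-w$ with $S(s)=s^2/2$, add, and recall that $\nabla w=0$
a.e.\ on $\{w=0\}$.
\end{proof}

For $t>T$, inequality \eqref{en2} reads
\begin{equation}\label{en3}
\iint F\cdot\nabla w\le\frac12\int_{\Omega(0)}w_0^2 .
\end{equation}
We close this section with a criterion for membership in $\V_0$.

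\begin{lemma}\label{crit}
Let $w\in\V\cap\W$. Suppose that for each $\eps>0$ there are Lipschitz functions
$\chi_n$, with values in $[0,1]$ and compact support in $E$, such that
$\chi_n\to1$ in measure on $E$ and
\begin{equation}\label{critf}
\iint_{\{|w|>\eps\}}\big(|\nabla\chi_n|^p+(\partial_t\chi_n)^+\big)\to0 .
\end{equation}
Then $w\in\V_0$.
\end{lemma}

\begin{proof}
Take $S\in C^2(\R;[0,1])$ with $S=0$ on $[-\eps,\eps]$ and $S=1$ outside
$[-2\eps,2\eps]$. Put $G=S'(w)F$ and $g=-S''(w)F\cdot\nabla w$, extended by
zero. By Lemma \ref{chain}, in $\mathcal D'(Q)$,
\[
\partial_t(S(w)\chi_n)\le\Div(\chi_nG)+g_n,\qquad
g_n:=\chi_ng-G\cdot\nabla\chi_n+S(w)(\partial_t\chi_n)^+ .
\]
By Lemma \ref{moll}, $(S(w)\chi_n,\chi_nG,g_n)\in\C$. By \eqref{critf}, these
triples converge to $(S(w),G,g)$. Hence $\{|w|>2\eps\}$ is shielded.
\end{proof}

\section{Construction of approximate solutions}

Write $\psi_t=\Div\Psi$. The function $w=u-\psi$ must solve \eqref{model} with
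boundary datum zero, initial datum $w_0=u_0-\psi(0)$, and flux
\[
A(t,x,z+\psi,\xi+\nabla\psi)-\Psi .
\]
By Young's inequality this flux satisfies Assumption \ref{op}, with different
$c,\alpha,a,b$. Therefore we take $\psi=0$ in this section and in the next one.
Until the end of Subsection \ref{scalar} we also assume that $m=1$ and that $A$
does not depend on $z$.

\subsection{The problem on a time slice}

We use the following classical result, see \cite[Ch.~2, \S1]{LionsBook} and
\cite[Ch.~III]{Showalter}. Let $U$ be a bounded open set with
$(s_1,s_2)\times U\subset\Om$. For every initial value in $L^2(U)$ there is
\[
w\in C([s_1,s_2];L^2(U))\cap L^p(s_1,s_2;W^{1,p}_0(U))
\]
which attains it and solves $w_t=\Div F$ with $F=A(t,x,\nabla w)$. Moreover,
\begin{equation}\label{slice}
\Big[\int_US(w)\phi\Big]_{s_1}^{s_2}
=\int_{s_1}^{s_2}\!\!\int_U\big(S(w)\phi_t-F\cdot\nabla(S'(w)\phi)\big)
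\end{equation}
for all $\phi\in C^\infty(\R^{1+d})$ and all $S\in C^2(\R)$ with
$S(0)=S'(0)=0$ and $S''$ bounded. As usual, \eqref{slice} follows by
approximating $w$ with maps in $C^1([s_1,s_2];W_0^{1,p}(U)\cap L^2(U))$.

\subsection{The approximate solutions $w^\Delta$}

Let $K=\overline Q\setminus E$, $\Delta=T/N$ and $t_k=k\Delta$. For $0\le k<N$
set
\[
\Omega_k:=\big\{x:\ \dist([t_k,t_{k+1}]\times\{x\},K)>\Delta\big\},\qquad
\Omega^\Delta:=\bigcup_k\,[t_k,t_{k+1})\times\Omega_k .
\]
The closure of $\Omega^\Delta$ is a compact subset of $E$, and $\Omega^\Delta$
contains every point of $E$ at distance larger than $2\Delta$ from $K$. We
define $w^\Delta=0$ outside $\Omega^\Delta$. On $[t_k,t_{k+1})\times\Omega_k$ we
let $w^\Delta$ solve the problem above, with initial value the restriction of
$w^\Delta(t_k-)$ to $\Omega_k$ (of $w_0$, if $k=0$). We put
$F^\Delta=A(t,x,\nabla w^\Delta)$ on $\Om$.

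At time $t_k$ the only change in $w^\Delta$ is that it is set to zero outside
$\Omega_k$. In particular there is no jump at distance larger than $2\Delta$
from $K$. Hence, for fixed $\phi\in C_c^\infty(E)$ and small $\Delta$, the pair
$(w^\Delta,F^\Delta)$ satisfies \eqref{weak}, and it satisfies \eqref{chainf}
for $S$ as in \eqref{slice}.

\subsection{Estimates and compactness}

\begin{lemma}\label{est}
The functions $w^\Delta$ are bounded in $\V$, and the fields $F^\Delta$ are
bounded in $L^{p'}$. Moreover, with $\Phi(s):=\sqrt{1+s^2}-1$,
\begin{equation}\label{inC}
\big(\Phi(w^\Delta),\,\Phi'(w^\Delta)F^\Delta,\,a\big)\in\C .
\end{equation}
\end{lemma}

\begin{proof}
By construction $|w^\Delta(t_k+)|\le|w^\Delta(t_k-)|$. Summing \eqref{slice}
over $k$, with $S(s)=s^2/2$ and $\phi=1$, we get
$\alpha\|\nabla w^\Delta\|_p^p\le\|a\|_1+\frac12\|w_0\|_2^2$. The bound on
$F^\Delta$ follows from \eqref{growth}.

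Next we sum \eqref{slice} with $S=\Phi$ and $0\le\phi\in C_c^\infty(Q)$. The
jumps of $\Phi(w^\Delta)$ are nonpositive and $0<\Phi''\le1$. Hence, in
$\mathcal D'(Q)$,
\[
\partial_t\Phi(w^\Delta)\le\Div\big(\Phi'(w^\Delta)F^\Delta\big)
-\Phi''(w^\Delta)F^\Delta\cdot\nabla w^\Delta
\le\Div\big(\Phi'(w^\Delta)F^\Delta\big)+a .
\]
Lemma \ref{moll} gives \eqref{inC}.
\end{proof}

\begin{lemma}\label{compact}
Let $w_n$ be bounded in $\V$ and $F_n$ bounded in $L^{p'}$. Assume that, in each
open set $U\Subset\Om$, we have $\partial_tw_n=\Div F_n$ for large $n$. Then
$\{w_n\}$ is relatively compact in $L^1(\Om)$.
\end{lemma}

\begin{proof}
Let $I\times B\Subset\Om$, with $I$ an interval and $B$ a ball. For large $n$,
$w_n$ is bounded in $L^p(I;W^{1,p}(B))$ and $\partial_tw_n$ is bounded in
$L^1(I;W^{-1,q}(B))$, where $q=\min\{p,p'\}$. By the Aubin--Lions lemma
\cite[Cor.~4]{Simon}, the sequence is relatively compact in $L^p(I\times B)$. A
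diagonal argument and the bound in $L^p(\Om)$ conclude the proof.
\end{proof}

\section{Existence of solutions}

\subsection{Recovery of the equation and of the boundary condition}\label{scalar}

\begin{proposition}\label{scalarex}
Let $m=1$ and let $A$ be independent of $z$. Along a subsequence, $w^\Delta$
converges in $L^1(\Om)$ to an admissible solution as $\Delta\to0$.
\end{proposition}

\begin{proof}
By Lemmas \ref{est} and \ref{compact} we may assume that $w^\Delta\to w$ weakly
in $\V$, strongly in $L^1$ and a.e., and that $F^\Delta\rightharpoonup F$ in
$L^{p'}$. Passing to the limit in \eqref{weak} gives $w\in\W$, $w_t=\Div F$ and
$w(0)=w_0$.

The triples in \eqref{inC} converge weakly to $(\Phi(w),\Phi'(w)F,a)$. The set
$\C$ is closed and convex, so it contains this limit. Since
$\Phi(w)\ge\Phi(\eps)>0$ on $\{|w|>\eps\}$, we conclude that $w\in\V_0$.

It remains to identify $F$. Let $0\le\phi\in C_c^\infty(\Om)$. Using
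\eqref{chainf} for $w^\Delta$ and for $w$,
\[
\iint\phi\,\Phi''(w^\Delta)F^\Delta\cdot\nabla w^\Delta
=\iint\big(\Phi(w^\Delta)\phi_t-\Phi'(w^\Delta)F^\Delta\cdot\nabla\phi\big)
\to\iint\phi\,\Phi''(w)F\cdot\nabla w .
\]
Therefore, for every $\xi\in\mathbb Q^d$, by \eqref{mono},
\[
0\le\iint\phi\,\Phi''(w^\Delta)\big(F^\Delta-A(t,x,\xi)\big)\cdot(\nabla w^\Delta-\xi)
\to\iint\phi\,\Phi''(w)\big(F-A(t,x,\xi)\big)\cdot(\nabla w-\xi).
\]
As $\Phi''>0$, at a.e.\ point we have $(F-A(t,x,\xi))\cdot(\nabla w-\xi)\ge0$
for all $\xi\in\R^d$. Taking $\xi=\nabla w\pm s\eta$ and letting $s\to0$ gives
$F=A(t,x,\nabla w)$.
\end{proof}

\subsection{Systems and fluxes depending on the solution}

Let now $m\ge1$ and fix $w_0\in L^2(\Omega(0))^m$. On
$D(\Lambda):=\{w\in(\V_0\cap\W)^m:\ w(0)=w_0\}$ we define
\[
\langle\Lambda w,\phi\rangle:=-\iint F\cdot\nabla\phi\qquad
\text{for }\phi\in\V^m,\text{ where }w_t=\Div F .
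\]
This does not depend on the choice of $F$, because $C_c^\infty(\Om)$ is dense in
$\V$.

\begin{proposition}\label{maxmon}
The operator $\Lambda:D(\Lambda)\subset\V^m\to(\V^m)^*$ is maximal monotone.
\end{proposition}

\begin{proof}
Monotonicity follows from \eqref{en3}, applied to the components of the
difference of two elements of $D(\Lambda)$. Let
$\langle Jw,\phi\rangle=\sum_i\iint|\nabla w^i|^{p-2}\nabla w^i\cdot\nabla\phi^i$.
Every element of $\V^*$ has the form $\phi\mapsto\iint F_0\cdot\nabla\phi$ with
$F_0\in L^{p'}$. Applying Proposition \ref{scalarex} to each component, with
flux $|\xi|^{p-2}\xi-F_0$, we see that $\Lambda+J$ is onto.

Suppose that $\langle f-\Lambda w,v-w\rangle\ge0$ for all $w\in D(\Lambda)$,
where $v\in\V^m$ and $f\in(\V^m)^*$. Choose $w$ with $\Lambda w+Jw=f+Jv$. Then
$\langle Jw-Jv,w-v\rangle\le0$. Since $J$ is strictly monotone, $v=w$ and
$f=\Lambda v$.
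\end{proof}

We recall Browder's theorem \cite[Thm.~32.A]{Zeidler}. Let $\Lambda$ be maximal
monotone on a reflexive space, and let $\mathcal A$ be everywhere defined,
monotone, bounded and continuous. If
$\langle\mathcal Aw,w-w_*\rangle/\|w\|\to\infty$ as $\|w\|\to\infty$ for some
$w_*\in D(\Lambda)$, then $\Lambda+\mathcal A$ is onto.

\begin{proof}[Proof of Theorem \ref{exist}]
For $z\in L^1(\Om)^m$ set
$\langle\mathcal A_zw,\phi\rangle=\iint A(t,x,z,\nabla w)\cdot\nabla\phi$. By
Assumption \ref{op}, Browder's theorem gives $w\in D(\Lambda)$ with
$\Lambda w+\mathcal A_zw=0$. This means that $w_t=\Div A(t,x,z,\nabla w)$ and
$w(0)=w_0$. By \eqref{en2} and \eqref{mono} such a $w$ is unique, and we call it
$\mathcal Tz$. By \eqref{en3} and \eqref{growth},
\[
\alpha\|\nabla\mathcal Tz\|_p^p\le\|a\|_1+\tfrac12\|w_0\|_2^2 .
\]
Thus the range of $\mathcal T$ is relatively compact in $L^1(\Om)^m$, by Lemma
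\ref{compact}.

Let $z_n\to z$ in $L^1$, $w_n=\mathcal Tz_n$ and $w=\mathcal Tz$. By \eqref{en2}
and \eqref{mono}, for a.e.\ $t$,
\[
\tfrac12\|w_n(t)-w(t)\|_2^2\le
\|A(\cdot,\cdot,z_n,\nabla w)-A(\cdot,\cdot,z,\nabla w)\|_{p'}\,
\|\nabla(w_n-w)\|_p .
\]
The right-hand side tends to zero by dominated convergence, so $\mathcal T$ is
continuous. Schauder's theorem provides a fixed point, which is an admissible
solution.
\end{proof}

\begin{remark}
Browder's theorem applies equally well to monotone operators on $\V^m$ which
contain lower order or nonlocal terms.
\end{remark}

\section{Uniqueness of solutions}

\subsection{Arbitrary domains}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $w=u_1-u_2$ and $F=A(t,x,u_1,\nabla u_1)-A(t,x,u_2,\nabla u_2)$. In case (i)
we have $w\in(\V_0\cap\W)^m$ and $F\cdot\nabla w\ge0$. The claim follows by
summing \eqref{en2} over the components.

In case (ii) we have $w\le|u_1-\psi_1|+|u_2-\psi_2|$, so the sets $\{w>\eps\}$
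are shielded. Moreover,
\[
F\cdot\nabla w\ge-|w|\,k,\qquad k:=(c|\nabla u_2|^{p-1}+b)|\nabla w|\in L^1(\Om).
\]
We use \eqref{enS} for the function $S_\lambda$ with
$S_\lambda''(s)=\frac2\lambda(1-\frac s\lambda)^+$ for $s>0$. This gives
\[
\int_{\Omega(t)}S_\lambda(w(t))\le\int_{\Omega(0)}w(0)^++2\iint_{\{0<w<\lambda\}}k .
\]
As $\lambda\to0$, $S_\lambda(s)$ increases to $s^+$ and the last term tends to
zero.
\end{proof}

In particular, in Proposition \ref{scalarex} the whole family $w^\Delta$
converges. We can also describe all weak solutions.

\begin{corollary}
Under Assumptions \ref{dom}, \ref{op}, \ref{data} and \ref{lip}, the map sending
$u$ to the class of $u-\psi$ is a bijection from the set of weak solutions onto
$\big((\V\cap\W)/(\V_0\cap\W)\big)^m$. Thus uniqueness of weak solutions depends
only on the domain and on $p$.
\end{corollary}

\begin{proof}
The weak solutions for which $u-\psi$ lies in the class of $w\in(\V\cap\W)^m$
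are exactly the admissible solutions with boundary datum $\psi+w$. There is
precisely one of these.
\end{proof}

\subsection{Lipschitz domains}

We first construct cut-off functions near a graph. The boundary is not assumed
to be thick on the sections, so \eqref{hardy} is not available. We use instead a
Hardy inequality based on the torsion function, which holds in every bounded
open set.

\begin{lemma}\label{graph}
Let $f:\R^d\to\R$ be bounded and Lipschitz, and let $D=\{\pm(t-f(x))>0\}$. Let
$B$ be a ball and $I=(s_1,s_2)\supset[\inf f,\sup f]$ a bounded interval, and
put $D_t=\{x\in B:(t,x)\in D\}$. Let $0\le y\le1$ be supported in $I\times B$,
with $|\nabla y|\in L^p(\R^{1+d})$ and $y(t)\in W^{1,p}_0(D_t)$ for a.e.\ $t$.
If the sign is $+$, assume also that
\begin{equation}\label{layer}
\frac1h\iint_{\{t<f(x)+h\}}y\to0\qquad\text{as }h\to0 .
\end{equation}
Then there are Lipschitz functions $\chi_n$, with values in $[0,1]$ and support
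in $D$, such that $\chi_n\to1$ in measure on $D\cap(I\times B)$ and
\[
\iint_Dy^p\big(|\nabla\chi_n|^p+(\partial_t\chi_n)^+\big)\to0 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: cut-offs which are monotone in time.} Let
$Z(t)\in W_0^{1,p}(D_t)$ solve $-\Div(|\nabla Z|^{p-2}\nabla Z)=1$ in $D_t$,
extended by zero. By comparison, $Z(t)>0$ a.e.\ in $D_t$ and $\pm Z$ is
nondecreasing in $t$. The map $t\mapsto Z(t)\in W^{1,p}_0(B)$ is bounded and
monotone, hence measurable. For $v\in C_c^\infty(D_t)$ and $\lambda>0$, testing
the equation with $|v|^p(Z+\lambda)^{1-p}$ gives
\[
(p-1)\int\frac{|v|^p|\nabla Z|^p}{(Z+\lambda)^p}
\le p\int\frac{|v|^{p-1}|\nabla Z|^{p-1}}{(Z+\lambda)^{p-1}}\,|\nabla v| .
\]
By H\"older's inequality and Fatou's lemma,
$\|y\nabla Z/Z\|_{L^p(\{Z>0\})}\le p'\|\nabla y\|_p$. The function
$\eta^\lambda=Z/(Z+\lambda)$ satisfies
$|\nabla\eta^\lambda|\le\frac\lambda{Z+\lambda}\frac{|\nabla Z|}Z$ on $\{Z>0\}$.
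Hence $\iint_Dy^p|\nabla\eta^\lambda|^p\to0$ as $\lambda\to0$, by dominated
convergence.

We translate $\eta^\lambda$ slightly in time, towards the inside of $D$, and
then mollify at a much smaller scale. A diagonal choice gives smooth functions
$\eta_n$, with values in $[0,1]$ and support in $D$, such that
\begin{equation}\label{eta}
\pm\partial_t\eta_n\ge0,\qquad
\eta_n\to\mathbf 1_D\ \text{ in measure on }I\times B,\qquad
\iint_Dy^p|\nabla\eta_n|^p\to0 .
\end{equation}
If the sign is $-$, we take $\chi_n=\eta_n$. From now on the sign is $+$.

\emph{Step 2: a cut-off at the parabolic scale.} Fix $\kappa,h\in(0,1)$ and let
$r=h^{1/p}$. Cover $\R^d$ with balls $B_j$ of radius $r$ and bounded overlap.
Take a subordinate partition of unity $\beta_j$ with $|\nabla\beta_j|\le C/r$.
Choose levels $\tau_j$ such that
\[
|B_j\cap\{f>\tau_j\}|\le\kappa|B_j|\le|B_j\cap\{f\ge\tau_j\}|,
\]
and define
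\[
\rho(t,x):=\sum_j\beta_j(x)\min\{1,(t-\tau_j)^+/h\}.
\]
Then $\rho(s_1,\cdot)=0$, $0\le\rho_t\le1/h$ and $|\nabla\rho|^p\le C/h$.
Moreover $\rho=1$ outside the union of the sets
\[
(-\infty,\tau_j+h)\times B_j\subset L:=\{t<f(x)+h+2r\Lip f\}.
\]
For a.e.\ $t<\tau_j+h$, Poincar\'e's inequality gives
\[
\int_{B_j}y(t)^p\le C_\kappa\Big(h\int_{B_j}|\nabla y(t)|^p
+\int_{B_j\cap\{f\ge\tau_j\}}y(t)^p\Big),
\]
and $t<f(x)+h$ in the last integral. Integrating in $t$ and summing over $j$,
\begin{equation}\label{rho1}
\iint_Dy^p\big(|\nabla\rho|^p+\rho_t\big)\le
C_\kappa\Big(\iint_L|\nabla y|^p+\frac1h\iint_{\{t<f(x)+h\}}y\Big).
\end{equation}
For fixed $\kappa$ the right-hand side tends to zero as $h\to0$, by
\eqref{layer} and because $|L\cap D\cap(I\times B)|\to0$. On the other hand,
with $C$ independent of $h$ and $\kappa$,
\begin{equation}\label{rho2}
\int_B\rho(f(x),x)\,dx\le\sum_{B_j\cap B\ne\emptyset}|B_j\cap\{f>\tau_j\}|
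\le C\kappa .
\end{equation}

\emph{Step 3: the product.} The function $\chi=\rho\eta_n$ has support in $D$,
and $0\le\chi_t\le\rho_t+\rho\,\partial_t\eta_n$. Integrating by parts in time
and using \eqref{eta},
\[
\iint_{I\times B}\rho\,\partial_t\eta_n
\le\iint_{I\times B}(1-\eta_n)\rho_t
\ \xrightarrow[n\to\infty]{}\ \int_B\rho(f(x),x)\,dx .
\]
By \eqref{eta}, \eqref{rho1} and \eqref{rho2}, it suffices to choose first
$\kappa$ small, then $h$ small, and finally $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lipdom}]
We use repeatedly that $\Ha^d(\partial\Om\cap B_r(X))$ is comparable to $r^d$
for $X\in\partial\Om$ and small $r$.

\emph{Step 1: necessity.} Let $w\in\V_0$ and $H=\{|w|>\eps\}$, and set
$L_h=\{(t,x)\in E:((t-h)^+,x)\notin E\}$. We claim that
\begin{equation}\label{entr}
|H\cap L_h|=o(h)\qquad\text{as }h\to0 .
\end{equation}
Take the triples of Lemma \ref{cutoff}. For $0\le s<t$ and bounded
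$0\le\varphi\in W^{1,p}(\R^d)$ with compact support,
\begin{equation}\label{incr}
\int(\chi_n(t)-\chi_n(s))\varphi\le\int_s^t\!\!\int(g_n\varphi-G_n\cdot\nabla\varphi).
\end{equation}
Let $P_h(t)=(\chi(t+h)-\chi(t))^+$. Use \eqref{incr} between $t$ and $t+h$ with
$\varphi=P_h(t)$, integrate in $t$, and let $n\to\infty$. This gives
\[
\frac1h\iint_QP_h^2\le\iint_Q\big(g^hP_h-G^h\cdot\nabla P_h\big),
\]
where $g^h,G^h$ are the time averages over $(t,t+h)$. The right-hand side tends
to zero, because $g^h\to g$ in $L^1$, $G^h\to G$ in $L^{p'}$, $0\le P_h\le1$,
and $P_h,\nabla P_h\to0$ in $L^p$. Since $P_h(t-h,x)=1$ a.e.\ on
$H\cap L_h\cap\{t>h\}$, this set has measure $o(h)$.

For the times $t<h$, we use \eqref{incr} with $s=0$ and
$0\le\varphi\in C_c^\infty(\R^d)$. Since $\chi_n(0)\le\mathbf 1_{\Omega(0)}$, we
obtain
\[
\limsup_{h\to0}\frac1h\int_0^h\!\!\int\chi\varphi\le\int_{\Omega(0)}\varphi .
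\]
Let $B'$ be a closed ball containing all the sections. We can take $\varphi=1$
on the compact set $B'\setminus\Omega(0)$, with $\int_{\Omega(0)}\varphi$
arbitrarily small. This completes the proof of \eqref{entr}.

For $\Ha^d$-a.e.\ $X=(t_0,x_0)\in\partial_{-1}\Om$ we have
$|(B_r(X)\cap E)\setminus L_{2r}|=o(r^{d+1})$. Indeed, if $t_0>0$ this set is
empty for small $r$, because the tangent plane is horizontal. If $t_0=0$, it is
enough that $x_0$ be a density point of $\R^d\setminus\Omega(0)$. Therefore
\[
M_rw(X)\le C\eps+o(1)+r^{-d-1}|H\cap L_{2r}\cap B_r(X)| .
\]
By Fubini's theorem, the integral of the last term over $\partial\Om$ is at most
$Cr^{-1}|H\cap L_{2r}|$, which tends to zero by \eqref{entr}. As $\eps$ is
arbitrary, $w$ vanishes on $\partial_{-1}\Om$.

\emph{Step 2: traces on the rest of the boundary.} Conversely, let
$w\in\V\cap\W$ vanish on $\partial_{-1}\Om$. By Theorem \ref{exist} there is an
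element of $\V_0\cap\W$ with the same initial value, and by Step 1 it vanishes
on $\partial_{-1}\Om$. Subtracting it, we may assume $w(0)=0$. We claim that
\begin{equation}\label{alltr}
M_rw\to0\qquad\text{in }L^1\big(\partial\Om\cap\{\nu_t<1\},\Ha^d\big).
\end{equation}
Since $M_rw$ is bounded, convergence in measure is enough. On $\partial_{-1}\Om$
it is our hypothesis. For $\varphi\in C_c^\infty(\Omega(0))$, formula
\eqref{chainf} with $\phi=(1-t/h)^+\varphi$ gives
$\frac1h\int_0^h\!\int\Phi(w)\varphi\to0$. This yields convergence in measure on
$\{0\}\times\Omega(0)$.

Finally, let $\nu_x\ne0$ at $X=(t_0,x_0)$. For small $r$ and $|t-t_0|<r$, the
ball of centre $x_0$ and radius $4r/|\nu_x|$ contains a ball of radius $r$
disjoint from $\Omega(t)$. Poincar\'e's inequality on these sections gives
\[
M_rw(X)\le Cr^{-d}\iint_{B_{Cr}(X)}|\nabla w|,
\]
with $C$ depending on $X$. For any integrable function in place of $|\nabla w|$,
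the right-hand side tends to zero at $\Ha^d$-a.e.\ $X$ \cite[\S2.4.3]{EG}. This
proves \eqref{alltr}.

\emph{Step 3: sufficiency.} Near each boundary point, $\Om$ is a Lipschitz
epigraph with respect to an open set of directions. We choose one of the form
$\pm(1,V)$ with $V\in\R^d$. After the shear $(t,x)\mapsto(t,x-tV)$, the domain
coincides in a neighbourhood $U$ of the point with a set $D$ as in Lemma
\ref{graph}. The shear preserves Lebesgue measure and $\nabla$, and changes
$\partial_t$ by $V\cdot\nabla$.

Cover the closure of $\Om$ with $U_0=\Om$ and finitely many such neighbourhoods
$U_j$, $j\ge1$. Let $\zeta_j$ be a subordinate partition of unity. For $j\ge1$
take $\tilde\zeta_j\in C_c^\infty(U_j;[0,1])$ equal to $1$ on $\supp\zeta_j$, and
set $y=\tilde\zeta_j\min\{|w|,1\}$. If the sign is $+$, then $\nu\cdot(1,V)<0$,
and so $\nu_t<1$, a.e.\ on $\partial\Om\cap U_j$. In this case, for small $h$,
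Fubini's theorem bounds the quantity in \eqref{layer} by
$C\int_{\partial\Om\cap U_j}M_{Ch}w\,d\Ha^d$. Thus \eqref{layer} follows from
\eqref{alltr}.

So Lemma \ref{graph} applies in every chart, and yields functions $\chi_n^j$,
which we write in the original coordinates. Let $0<\eps<1$ and
$H=\{|w|>\eps\}$. Since $y>\eps$ on $H\cap\supp\zeta_j$, we have
\[
\iint_H\zeta_j\big(|\nabla\chi^j_n|^p+(\partial_t\chi^j_n)^+\big)\to0 .
\]
Here the term $V\cdot\nabla\chi_n^j$ produced by the shear is controlled by
H\"older's inequality. Put $\chi_n^0=1$ and $\chi_n=\sum_j\zeta_j\chi_n^j$. This
function has compact support in $\Om$ and tends to $1$ in measure. In $\Om$,
\[
\nabla\chi_n=\sum_j\zeta_j\nabla\chi_n^j+\sum_j(\chi_n^j-1)\nabla\zeta_j,
\]
and the same identity holds for $\partial_t$. Hence \eqref{critf} holds, and
$w\in\V_0$ by Lemma \ref{crit}. The last assertion of the theorem follows from
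Theorems \ref{exist} and \ref{unique}.
\end{proof}

\subsection{The critical H\"older exponent}

\begin{proof}[Proof of Theorem \ref{holder}(a)]
Let $w\in\V\cap\W$ and $H=\{|w|>\eps\}$. By \eqref{hardy},
$\iint_H\delta^{-p}<\infty$. Hence $\mu(r):=|H\cap\{r\le\delta\le3r\}|$ satisfies
\[
r^{-p}\mu(r)\to0\quad\text{as }r\to0,\qquad
\int_0^1\mu(r)\,r^{-p-1}\,dr<\infty .
\]
By Fubini's theorem, the second condition in \eqref{osgood} says that
$\omega^{-1}(r)\,r^{-p-1}$ is not integrable near $0$. Consequently there is a
sequence $h\to0$ along which, with $r=\omega(h)$,
\begin{equation}\label{goodscale}
(r^{-p}+h^{-1})\,\mu(r)\to0 .
\end{equation}
Fix such $h$ and $r$. For $\ell\in\mathbb N$ define
\[
\delta_\ell(t,x):=\inf_{s\ge0}\Big\{\delta(s,x)+\frac rh(t-s)^++\ell(s-t)^+\Big\}.
\]
This function is Lipschitz, with $0\le\delta_\ell\le\delta$,
$|\nabla\delta_\ell|\le1$ and $\partial_t\delta_\ell\le r/h$. Since $E$ is
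relatively open, $\delta$ is lower semicontinuous. By concavity,
$\omega(\tau)\le r+r\tau/h$ for all $\tau\ge0$. Using \eqref{osgood} we find
\[
\lim_{\ell\to\infty}\delta_\ell(t,x)
=\inf_{0\le s\le t}\Big\{\delta(s,x)+\frac rh(t-s)\Big\}\ge\delta(t,x)-r .
\]
The function $\chi_\ell=\min\{1,(\delta_\ell/r-1)^+\}$ has compact support in
$E$, and tends to $1$ on $\{\delta\ge3r\}$ as $\ell\to\infty$. Its derivatives
vanish a.e.\ outside $\{r\le\delta_\ell\le2r\}$. The upper limit of these sets
is contained in $\{r\le\delta\le3r\}$. Thus
\[
\limsup_{\ell\to\infty}\iint_H\big(|\nabla\chi_\ell|^p+(\partial_t\chi_\ell)^+\big)
\le(r^{-p}+h^{-1})\,\mu(r).
\]
By \eqref{goodscale}, a diagonal sequence satisfies the hypotheses of Lemma
\ref{crit}. So $w\in\V_0$, and every weak solution is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}(b)]
Let $\Sigma\subset[0,1]$ be the symmetric Cantor set with ratio $2^{-1/\gamma}$.
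Let $R-1$ be its Cantor function, extended by $1$ on $[1,2]$. Then $|\Sigma|=0$,
$R\in C^{0,\gamma}$, and $R$ is constant on each component of
$(0,2)\setminus\Sigma$. We call these components gaps. There are $2^k$ gaps of
generation $k\ge0$ in $(0,1)$, each of length at most $2^{-k/\gamma}$. Since
$\gamma p<1$,
\begin{equation}\label{gaps}
\int_0^2\dist(t,\Sigma)^{\frac1p-1}\,dt\le C+C\sum_k2^k\,2^{-k/(\gamma p)}<\infty .
\end{equation}
Put $\sigma(t)=\dist(t,\Sigma)^{1/p}$ and define on $E$ the radial function
\[
w(t,x):=(|x|-1)^+\min\Big\{1,\frac{R(t)-|x|}{\sigma(t)}\Big\},
\]
where the minimum equals $1$ if $t\in\Sigma$. Near a point of $E$ with
$t\in\Sigma$ we have $w=(|x|-1)^+$. Hence $w$ is locally Lipschitz in $E$, and
$w(0)=0$. Moreover $w_t=\Div F$, with
\[
F(t,x):=\frac x{|x|^d}\int_0^{|x|}w_t(t,s)\,s^{d-1}\,ds .
\]
Outside the layer $\{R-\sigma<|x|<R\}$ we have $F=0$ and $|\nabla w|\le1$. In
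the layer, $|w_t|\le|\sigma'|/\sigma$, $|F|\le|\sigma'|$ and
$|\nabla w|\le2/\sigma$. Therefore, by \eqref{gaps},
\[
\iint\big(|\nabla w|^p+|F|^{p'}\big)
\le C+C\int_0^2\big(\sigma^{1-p}+\sigma|\sigma'|^{p'}\big)\,dt<\infty .
\]
Thus $w\in\W$. Over each gap the domain is a cylinder, and $w$ vanishes on its
lateral boundary. As $|\Sigma|=0$, it follows that $w\in\V$.

Let $e(t)=\frac12\int_{\Omega(t)}w(t)^2$. In a gap $(s_1,s_2)\subset(0,1)$ we
have $e'=-\int_{\Omega(t)}F\cdot\nabla w$ and
\[
e(s_1+)=e(s_2-)=\frac12\int_{\{|x|<R(s_1)\}}\big((|x|-1)^+\big)^2>0 .
\]
So the integral of $F\cdot\nabla w$ over each such gap is zero. For
$t\in(s_1,s_2)$ we obtain
\[
e(t)+\int_0^t\!\!\int_{\Omega(s)}F\cdot\nabla w=e(s_1+)>0 .
\]
This violates \eqref{en2}, so $w\notin\V_0$.

For $\lambda\in\R$, let $u_\lambda$ be an admissible solution with initial datum
$u_0$ and boundary datum $\psi+(\lambda w,0,\dots,0)$. It exists by Theorem
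\ref{exist}, and it is a weak solution of \eqref{model} because $w\in\V$. If
$u_\lambda=u_{\lambda'}$, then $(\lambda-\lambda')w\in\V_0$, and hence
$\lambda=\lambda'$.
\end{proof}

\begin{remark}
The domain just constructed has Lipschitz boundary, since a monotone curve
becomes a Lipschitz graph after a rotation. Its set $\partial_{-1}\Om$ lies in
$\Sigma\times\R^d$ and has empty interior in $\partial\Om$. Thus in Theorem
\ref{lipdom} the trace must be prescribed almost everywhere on
$\partial_{-1}\Om$. Prescribing it only on the open pieces of $\partial\Om$
contained in $\partial_{-1}\Om$, which is one possible reading of the definition
in \cite{CNO}, does not give uniqueness in general Lipschitz domains.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AL} H.~W. Alt, S. Luckhaus, Quasilinear elliptic-parabolic differential
equations, \emph{Math. Z.} 183 (1983), 311--341.

\bibitem{AP} B. Avelin, M. Parviainen, Wiener's criterion and resolutivity for
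the $p$-parabolic equation, arXiv:2610.26466.

\bibitem{BDSS} V. B\"ogelein, F. Duzaar, C. Scheven, T. Singer, Existence of
variational solutions in noncylindrical domains, \emph{SIAM J. Math. Anal.} 50
(2018), 3007--3057.

\bibitem{BHL} R.~M. Brown, W. Hu, G.~M. Lieberman, Weak solutions of parabolic
equations in non-cylindrical domains, \emph{Proc. Amer. Math. Soc.} 125 (1997),
1785--1792.

\bibitem{CNO} J. Calvo, M. Novaga, G. Orlandi, Parabolic equations in
time-dependent domains, \emph{J. Evol. Equ.} 17 (2017), 781--804;
arXiv:1505.01313.

\bibitem{DPP} J. Droniou, A. Porretta, A. Prignet, Parabolic capacity and soft
measures for nonlinear equations, \emph{Potential Anal.} 19 (2003), 99--161.

\bibitem{EG} L.~C. Evans, R.~F. Gariepy, \emph{Measure Theory and Fine
Properties of Functions}, CRC Press, 1992.

\bibitem{GS} U. Gianazza, G. Savar\'e, Abstract evolution equations on variable
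domains: an approach by minimizing movements, \emph{Ann. Scuola Norm. Sup. Pisa
Cl. Sci.} 23 (1996), 149--178.

\bibitem{Lewis} J.~L. Lewis, Uniformly fat sets, \emph{Trans. Amer. Math. Soc.}
308 (1988), 177--196.

\bibitem{Lions57} J.-L. Lions, Sur les probl\`emes mixtes pour certains
syst\`emes paraboliques dans des ouverts non cylindriques, \emph{Ann. Inst.
Fourier} 7 (1957), 143--182.

\bibitem{LionsBook} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des
probl\`emes aux limites non lin\'eaires}, Dunod, 1969.

\bibitem{MSS} K. Moring, L. Sch\"atzler, C. Scheven, Global higher integrability
for systems with $p$-growth structure in noncylindrical domains,
arXiv:2511.02553.

\bibitem{Paronetto} F. Paronetto, An existence result for evolution equations in
non-cylindrical domains, \emph{NoDEA} 20 (2013), 1723--1740.

\bibitem{Pierre} M. Pierre, Parabolic capacity and Sobolev spaces, \emph{SIAM J.
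Math. Anal.} 14 (1983), 522--533.

\bibitem{Savare} G. Savar\'e, Parabolic problems with mixed variable lateral
conditions: an abstract approach, \emph{J. Math. Pures Appl.} 76 (1997),
321--351.

\bibitem{SSSS} L. Sch\"atzler, C. Scheven, J. Siltakoski, C. Stanko, Existence
of variational solutions to doubly nonlinear systems in general noncylindrical
domains, arXiv:2506.09617.

\bibitem{Showalter} R.~E. Showalter, \emph{Monotone Operators in Banach Space
and Nonlinear Partial Differential Equations}, Amer. Math. Soc., 1997.

\bibitem{Simon} J. Simon, Compact sets in the space $L^p(0,T;B)$, \emph{Ann.
Mat. Pura Appl.} 146 (1987), 65--96.

\bibitem{Zeidler} E. Zeidler, \emph{Nonlinear Functional Analysis and its
Applications II/B}, Springer, 1990.

\end{thebibliography}

\end{document}
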